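\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\Comp}{\mathcal C}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Dividing homotopies of iterated curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a closed curve on an orientable Riemannian surface, traversed $m$ times, can be contracted through curves of length less than $L$, then so can the curve itself. This was conjectured by G. R. Chambers and Y. Liokumovich, who proved it for $m=2$ and for simple curves.

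The proof divides an arbitrary homotopy of an $m$-th iterate into $m$ homotopies. It follows that roots of closed curves are unique under a length bound, and that iteration does not decrease the depth of a local minimum of length. We also answer a second question of Chambers and Liokumovich, by showing that on Riemannian $3$-spheres no function of $L$ bounds the lengths needed, already for $m=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected Riemannian surface, possibly with boundary. We write $\Lambda$ for the space of closed curves $\R/\Z\to M$ of class $H^1$, and $\ell(\alpha)$ for the length of $\alpha\in\Lambda$. A \emph{homotopy} is a continuous path $\{\gamma_t\}_{t\in[0,1]}$ in $\Lambda$, and a \emph{contraction} is a homotopy that ends at a constant curve. For a positive integer $m$, let $m\alpha$ be the curve $\alpha$ traversed $m$ times.

Unless $M$ is a projective plane, $\pi_1(M)$ has no torsion, so $\alpha$ is contractible whenever $m\alpha$ is. This gives no information about the lengths of the curves in a contraction of $\alpha$, even when $M$ is a disc or a sphere.

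Answering a question of R. Rotman, Chambers and Liokumovich \cite[Theorem 1.2]{CL1} showed that on an orientable surface a contraction of $2\alpha$ can be converted into a contraction of $\alpha$ with the same length bound. Their theorem can be repeated, and so it covers every $m$ that is a power of $2$. In \cite{CL3} they treated all $m$ under the assumption that $\alpha$ is simple, and they conjectured that this assumption can be dropped \cite[Conjecture 1]{CL3}. To our knowledge the conjecture has remained open for every $m$ that is not a power of $2$. We prove it here.

\begin{theorem}\label{thm:contraction}
Let $\alpha$ be a closed curve on a Riemannian surface $M$ other than the projective plane, and let $m\geq 1$. If $m\alpha$ has a contraction through curves of length less than $L$, then so does $\alpha$.
\end{theorem}

After a small perturbation, $m\alpha$ has $m-1$ self-intersections at which it can be cut into $m$ copies of $\alpha$. It is natural to try to follow these cuts along the contraction. A single cut can always be followed, provided that we turn back in time whenever it cancels against another self-intersection. Several cuts, however, may collide at a triple point. There one way of cutting the curve can branch into two, or three ways can disappear together. As was observed in \cite{CL3}, the resulting graphs have many vertices of odd degree, so the handshaking argument breaks down.

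Our starting point is the surgery on sweepouts in \cite[Section 3]{CL2}. In that article a self-intersection is followed back and forth in time \emph{together with a local orientation}, which changes sign at each reversal of time. A signed count then forces the existence of a useful path. We apply this idea to many cuts at once. Suppose that $m=p$ is prime. The $p$ loops produced by $p-1$ cuts are the vertices of a tree, and the local orientations direct its edges. We weight each such tree by the number of its increasing labelings. These weights are conserved modulo $p$ at every collision, unless one of the loops shrinks to a point.

The argument applies to any homotopy of $m\alpha$, and it controls the total length of all $m$ copies of $\alpha$. Theorem \ref{thm:contraction} is a consequence of the following statement.

\begin{theorem}\label{thm:division}
Let $M$ be orientable, let $\gamma$ be a homotopy with $\gamma_0=m\alpha$, and let $\epsilon>0$. There exist homotopies $\alpha^1,\dots,\alpha^m$, each starting at $\alpha$, and a continuous function $\tau:[0,1]\to[0,1]$ with $\tau(0)=0$, such that
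$$\ell(\alpha^1_u)+\dots+\ell(\alpha^m_u)<\ell(\gamma_{\tau(u)})+\epsilon\qquad\text{for all }u\in[0,1],$$
and at least one of the following holds:
\begin{enumerate}
\item one of the curves $\alpha^i_1$ is constant;
\item $\tau(1)=1$.
\end{enumerate}
If $\gamma_1=m\beta$, then in (2) we may also require that $\alpha^i_1=\beta$ for every $i$.
\end{theorem}

The proof for $m=p$ has two parts. The weights are defined in Section \ref{sec:weights}, and in Section \ref{sec:following} we show that their sum is conserved. In Section \ref{sec:cable} we compute the sum at time $0$. When $\alpha$ is not simple, there are many unwanted ways to cut $p\alpha$ into $p$ loops. We show that they cancel, because the Turaev cobracket \cite{T} of $p\alpha$ vanishes modulo $p$. In Section \ref{sec:proof} we combine the two parts and pass to general $m$, one prime factor at a time.

The algebra behind the weights has classical sources. The two relations that they satisfy are antisymmetry and Arnold's three-term relation \cite{A}, and the existence of such weights modulo $p$ reflects Jacobson's formula for the $p$-th power of a sum \cite{Jac}. Labelings with an order condition at each cut occur in the skein theory of Jaeger \cite{Jae} and Turaev \cite{T}. Of this background, our proofs use only the fact that the cobracket is well defined.

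Theorem \ref{thm:division} also gives an effective form of the uniqueness of roots in the fundamental group of an orientable surface.

\begin{corollary}\label{cor:roots}
Let $M$ be orientable. If $m\alpha$ and $m\beta$ are homotopic through curves of length less than $L$, then so are $\alpha$ and $\beta$.
\end{corollary}

Define the \emph{depth} $D(\alpha)\in[0,\infty]$ to be the infimum of all $D>0$ such that $\alpha$ is homotopic to a strictly shorter curve through curves of length less than $\ell(\alpha)+D$. On an orientable surface the iterates of a global, or local, minimizer of length are again global, or local, minimizers. This goes back to Morse \cite{M} and Hedlund \cite{H}; see also \cite{AMP}. The next result makes it quantitative.

\begin{corollary}\label{cor:depth}
If $M$ is orientable, then $D(m\alpha)\geq D(\alpha)$ for every closed curve $\alpha$ and every $m\geq1$.
\end{corollary}

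The final section concerns dimension three. Chambers and Liokumovich showed that the analogue of their theorem for $2\alpha$ fails on $S^n$, $n\geq4$, by using an embedded projective plane. On $S^3$ they gave a weaker example, in which $2\alpha$ is shortened rather than contracted \cite[Section 5]{CL1}. They asked \cite[Section 1]{CL1} whether there is a function $f$ such that, for every metric on $S^3$, a contraction of $2\alpha$ with lengths at most $L$ yields a contraction of $\alpha$ with lengths at most $f(L)$. There is no such function.

\begin{theorem}\label{thm:three}
For every $K>0$ there exist a Riemannian metric on $S^3$ and a simple closed curve $\alpha$ such that $2\alpha$ can be contracted through curves of length less than $1$, while every contraction of $\alpha$ contains a curve of length greater than $K$.
\end{theorem}

\section{Reidemeister moves and weights of splittings}\label{sec:weights}

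In Sections \ref{sec:weights}--\ref{sec:cable} the surface $M$ is oriented and has no boundary, and $p$ is a fixed prime.

\subsection{Generic homotopies}\label{sec:generic}

The space $\Lambda$ is a Hilbert manifold, so it is locally path connected. Length is continuous on $\Lambda$, and every path in $\Lambda$ can be uniformly approximated by smooth homotopies. Since all our length bounds are strict, it makes no difference whether one works with $H^1$ homotopies or with smooth ones. Note also that moving the base point of a curve is a homotopy through curves of constant length.

A smooth closed curve $c$ is \emph{generic} if it is immersed and its self-intersections are transverse double points. If $s\neq s'$ and $c(s)=c(s')$, we put $\sgn(s,s')=1$ when $(\dot c(s),\dot c(s'))$ is a positive basis, and $\sgn(s,s')=-1$ otherwise. We write $[s,s']$ for the arc of the parameter circle that runs from $s$ to $s'$ in the positive direction.

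We use the following standard consequence of transversality (see \cite[Proposition 2.1]{CL1}). A smooth homotopy between generic curves has an arbitrarily small perturbation $\{c_t\}$, with the same ends, in which all but finitely many curves are generic. At each exceptional time $t_0$ exactly one \emph{Reidemeister move} takes place:
\begin{enumerate}
\item[Type 1.] A double point exists on one side of $t_0$ only, and its two parameters merge at $t_0$.
\item[Type 2.] Two strands are tangent at $t_0$. On one side of $t_0$ they are disjoint. On the other side they cross at two points, with opposite signs, and these points merge at $t_0$.
\item[Type 3.] Three pairwise transverse strands pass through one point at $t_0$. They form three double points on either side of $t_0$, and the order of the two double points on each strand is reversed at $t_0$.
\end{enumerate}
All other double points remain transverse at $t_0$, and their parameters stay away from those involved in the move. We call such a homotopy \emph{generic}.

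\subsection{Splittings and their trees}

Regard the parameter circle of a generic curve $c$ as the boundary of a disc. Each double point determines a \emph{chord}, which joins its two parameters.

\begin{definition}
A \emph{splitting} of $c$ is a set $S$ of $p-1$ double points whose chords are pairwise disjoint. These chords divide the disc into $p$ regions. For each region, the restrictions of $c$ to the arcs in its boundary fit together into a closed curve, which we call a \emph{loop} of $S$.
\end{definition}

The loops may intersect themselves and one another, and their lengths add up to $\ell(c)$. The \emph{duration} of a loop is the total measure of its parameter arcs. By rescaling the duration to $1$ we regard the loop as an element of $\Lambda$, well defined up to the choice of base point.

If $c$ varies continuously in the $C^1$ topology and the endpoints of the arcs vary continuously, then the loop varies continuously in $\Lambda$. This remains true when some of the arcs shrink to points, since the derivatives are uniformly bounded and converge almost everywhere. If all the arcs of a loop shrink to points, then the loop converges to a constant curve.

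Let $T(S)$ be the tree that has a vertex for each region and an edge for each chord of $S$, joining the regions on its two sides. We direct the edges as follows. Name the endpoints of a chord $s$ and $s'$ so that $\sgn(s,s')=1$. The corresponding edge points away from the side of the chord that contains the arc $[s,s']$. This direction plays the role of the local orientation in \cite{CL2}.

For a directed forest $\Phi$ with $p$ vertices, let $e(\Phi)$ be the number of bijections from its vertices to $\{1,\dots,p\}$ that increase along every edge. We call these bijections \emph{increasing labelings}.

\begin{definition}
The \emph{weight} of a splitting $S$ is the residue $w(S)\in\F_p$ of $e(T(S))$.
\end{definition}

\begin{lemma}\label{lem:weights}
Let $\Phi$ be a directed forest and $T$ a directed tree, each with $p$ vertices.
\begin{enumerate}
\item If $\Phi$ is disconnected, then $e(\Phi)\equiv0 \pmod p$.
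\item If $T'$ is obtained from $T$ by reversing one edge, then $e(T')\equiv-e(T)\pmod p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Phi$ as a disjoint union of forests $\Phi_1$ and $\Phi_2$ with $a$ and $p-a$ vertices, where $0<a<p$. Then $e(\Phi)=\binom pa e(\Phi_1)e(\Phi_2)$, which is divisible by $p$. For (2), let $\Phi$ be obtained from $T$ by deleting the edge. Then $e(T)+e(T')=e(\Phi)$, and (1) applies.
\end{proof}

\section{Following splittings through a homotopy}\label{sec:following}

In this section we prove that weight is conserved. Fix a homotopy $\gamma$ and a number $\epsilon>0$, and let
$$\X=\Big\{(t,\sigma^1,\dots,\sigma^p)\in[0,1]\times\Lambda^p\ :\ \sum_i\ell(\sigma^i)<\ell(\gamma_t)+\epsilon\Big\}.$$
This is an open subset of a locally path connected space, so its path components are open. Let $\Comp$ be a path component of $\X$ that is invariant under permutations of the $\sigma^i$.

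Let $\{c_t\}$ be a generic homotopy with $\ell(c_t)<\ell(\gamma_t)+\epsilon$ for all $t$. If $S$ is a splitting of $c_t$ with loops $\sigma^1,\dots,\sigma^p$, then $(t,\sigma^1,\dots,\sigma^p)\in\X$. We say that $S$ \emph{lies in} $\Comp$ if this point does. The order and the base points of the loops do not matter here. For each non-exceptional time $t$, define $N(t)\in\F_p$ to be the sum of the weights of the splittings of $c_t$ that lie in $\Comp$.

\begin{proposition}\label{prop:conservation}
Suppose that no point of $\Comp$ has a constant curve among its entries $\sigma^i$. Then $N(0)=N(1)$.
\end{proposition}

\begin{proof}
Between consecutive exceptional times each splitting moves continuously and keeps its directed tree, so $N$ is constant there. Let $t_0$ be an exceptional time. As $t$ tends to $t_0$ from either side, the loops of each splitting converge to curves of total length $\ell(c_{t_0})$. Hence the splitting has a limit in $\X$, and it lies in $\Comp$ if and only if this limit does. We will use two consequences:
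\begin{enumerate}
\item[(a)] splittings with the same limit either all lie in $\Comp$ or all lie outside it;
\item[(b)] a splitting one of whose loops shrinks to a point does not lie in $\Comp$.
\end{enumerate}
A splitting that uses no double point of the move continues through $t_0$ with the same directed tree. By (a), its contribution to $N$ does not change. We now consider the other splittings.

\vspace{2mm}
\noindent\textbf{Type 1.} The chord of the disappearing double point cuts off a short arc that contains no endpoint of another chord. A splitting that uses this double point has that arc as a loop, and by (b) it does not contribute.

\vspace{2mm}
\noindent\textbf{Type 2.} Let $x$ and $y$ be the disappearing double points. Their chords have the same limit. If a splitting contains both, then the region between the two chords meets the circle in two short arcs, and (b) applies.

The splittings that contain exactly one of $x$ and $y$ come in pairs $S_0\cup\{x\}$, $S_0\cup\{y\}$ with the same limit. Since the strands cross at $x$ and $y$ with opposite signs, the two trees differ by the reversal of one edge. The two contributions cancel, by (a) and Lemma \ref{lem:weights}(2).

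\vspace{2mm}
\noindent\textbf{Type 3.} Let $s_1,s_2,s_3$ be the parameters of the triple point, in positive cyclic order, with indices taken modulo $3$. Put $v_i=\dot c_{t_0}(s_i)$. For $t$ near $t_0$, let $x_i$ be the double point of strands $i+1$ and $i+2$, and let $\varepsilon_i=\pm1$ be the orientation of the basis $(v_{i+1},v_{i+2})$. The chord of $x_i$ converges to the side $s_{i+1}s_{i+2}$ of the inscribed triangle $s_1s_2s_3$.

A splitting that contains exactly one $x_i$ continues through $t_0$ with the same directed tree. If a splitting contains all three, then the region between the three chords meets the circle in three short arcs, and (b) applies. It remains to consider the splittings of the form
$$S_i=S_0\cup\{x_{i+1},x_{i+2}\},\qquad i=1,2,3,$$
where $S_0$ consists of $p-3$ other double points. A chord that crosses one side of the triangle crosses two of them. So, if some $S_i$ is a splitting, then the chords of $S_0$ are disjoint from one another and from the whole triangle. Fix a set $S_0$ with this property.

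We first determine when $S_i$ is a splitting. Both $x_{i+1}$ and $x_{i+2}$ lie on strand $i$. Let $d_i$ be the parameter of $x_{i+2}$ on this strand minus that of $x_{i+1}$. The chord of $x_{i+1}$ cuts off an arc close to $[s_{i-1},s_i]$, and the chord of $x_{i+2}$ cuts off an arc close to $[s_i,s_{i+1}]$. These chords are disjoint exactly when the first arc ends before the second begins. Thus $S_i$ is a splitting if and only if $d_i>0$. Since $d_i$ changes sign at $t_0$, this happens on exactly one side of $t_0$.

In an oriented chart around the triple point we have $x_{i+2}-x_{i+1}=d_i\bar v_i$, where $\bar v_i$ is the average velocity of strand $i$ between the two points. Therefore
$$d_1\bar v_1+d_2\bar v_2+d_3\bar v_3=0.$$
The vectors $\bar v_i$ are close to the $v_i$, so they are pairwise independent. Up to a factor, the only linear relation among them has the coefficients $\det(\bar v_{i+1},\bar v_{i+2})$. Hence there is a sign $\eta$, independent of $i$, such that $d_i$ has sign $\eta\varepsilon_i$ just after $t_0$. In other words, $S_i$ appears at $t_0$ if $\eta\varepsilon_i=1$, and it disappears if $\eta\varepsilon_i=-1$.

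Next we compute the weights. The chords of $S_0$ divide the complement of the triangle into $p$ regions. With the directed edges given by $S_0$, these regions form a forest $\Phi$ with three components. Let $A_i$ be the region adjacent to the side $s_{i+1}s_{i+2}$. The tree $T(S_i)$ is obtained from $\Phi$ by joining $A_{i+1}$ to $A_i$ by the edge $x_{i+1}$, and $A_{i+2}$ to $A_i$ by the edge $x_{i+2}$. The edge $x_j$ points away from $A_j$ exactly when $\varepsilon_j=1$. Let $e_i$ be the number of increasing labelings of $\Phi$ in which $A_i$ has the largest label among $A_1,A_2,A_3$. By Lemma \ref{lem:weights}(2),
$$w(S_i)=\varepsilon_{i+1}\varepsilon_{i+2}\,e_i\quad\text{in }\F_p.$$

The three splittings $S_i$ have the same limit, namely the $p$ closed curves determined by the vertices of $\Phi$. If this limit is not in $\Comp$, they do not contribute. If it is, they change $N$ by
$$\sum_{i=1}^3\eta\varepsilon_i\,w(S_i)=\eta\varepsilon_1\varepsilon_2\varepsilon_3\,(e_1+e_2+e_3)=\pm e(\Phi),$$
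which is zero by Lemma \ref{lem:weights}(1).
\end{proof}

\begin{remark}
Consider the homotopic curves in an annulus given by the shadows of the closed $3$-braids $\sigma_1\sigma_2$ and $(\sigma_1\sigma_2)^2$, and let $p=3$. The first curve has one splitting, whose tree is a directed path and has weight $1$. The second has two splittings, each of weight $2$. So the parity of the number of splittings changes, while the total weight is preserved modulo $3$.
\end{remark}

\section{Splittings of an iterated curve}\label{sec:cable}

Our next task is to evaluate $N$ on a perturbation of $p\alpha$. In the following statement, the \emph{limit} of a splitting is the unordered collection of the limits of its loops, each taken up to base point.

\begin{proposition}\label{prop:cable}
Let $\alpha$ be a generic curve. There is a smooth family of curves $c^r$, defined for small $r\geq0$, such that $c^0=p\alpha$, the curve $c^r$ is generic for $r>0$, and each splitting of $c^r$ has a limit as $r\to0$. The total weight of the splittings with a given limit is $1$ if this limit consists of $p$ copies of $\alpha$, and is $0$ otherwise.
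\end{proposition}

\subsection{Construction of the perturbation}

View $\alpha$ as a $1$-periodic map on $\R$, and let $\nu$ be its left unit normal. After moving the base point, we can choose $0<b<1$ so that $\alpha([0,b])$ contains no double point. Let $h$ be a smooth function on $\R/p\Z$ with $h'<0$ on $(0,b)$ and $h'>0$ on $(b,p)$. Using $\R/p\Z$ as the parameter circle, we set
$$c^r(s)=\exp_{\alpha(s)}\big(rh(s)\nu(s)\big).$$
The normal exponential map immerses a thin annulus, which overlaps itself only near the double points of $\alpha$. The curve $c^r$ is the image of the graph of $rh$, which winds $p$ times around this annulus. For small $r>0$ it therefore has two kinds of double points.

\vspace{2mm}
\noindent\textbf{Spiral points.} These are the double points in the annulus, that is, the pairs of parameters that differ by an integer and have the same value of $h$. One member of such a pair must lie in $(0,b)$. For $1\leq j\leq p-1$, the function $h(s)-h(s+j)$ decreases on $[0,b]$ from a positive value to a negative one, so it has a unique zero $u_j$. Since $h(s+j)$ increases with $j$, we have
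$$u_{p-1}<\dots<u_1<u_1+1<u_2+2<\dots<u_{p-1}+p-1.$$
Thus there are $p-1$ spiral points, and their chords are nested. They are transverse and satisfy $\sgn(u_j,u_j+j)=1$, because $h'(u_j)<0<h'(u_j+j)$.

\vspace{2mm}
\noindent\textbf{Grid points.} Near a double point $\alpha(u)=\alpha(u')$, a family of $p$ disjoint strands crosses another such family transversally. This gives $p^2$ double points. Their parameters converge to $(u+i,u'+j)$, where $i,j\in\Z/p\Z$.

\vspace{2mm}
So $c^r$ is generic for all small $r>0$. Its splittings can be identified for all such $r$, and they have limits as $r\to0$. The spiral points form a splitting $S_*$, each loop of which converges to $\alpha$. The tree $T(S_*)$ is a directed path, and hence $w(S_*)=1$.

Let $G$ be the image of $\alpha$, regarded as a graph whose edges are directed by $\alpha$. Let $U$ be an open neighborhood of $G$ that deformation retracts onto $G$. We take $r$ so small that the whole family from $c^0$ to $c^r$ lies in $U$.

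\begin{lemma}\label{lem:limits}
Every loop of every splitting of $c^r$ is non-contractible in $U$. Two such loops are freely homotopic in $U$ if and only if they have the same limit up to base point, and in that case their durations have the same limit.
\end{lemma}

\begin{proof}
Suppose that a loop converges to a point. For small $r$ it then lies in a small chart, and its velocity is everywhere close to a positive multiple of one of at most two independent vectors. Some linear function increases strictly along the loop, which is impossible for a closed curve.

The limit is therefore a non-constant closed path in $G$ that runs through each edge in the direction of $\alpha$. Before rescaling, it also has the parametrization of $\alpha$ on each edge. Such a path never backtracks. In a graph, a non-constant closed path without backtracking is non-contractible, and it is determined up to base point by its free homotopy class.
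\end{proof}

The same proof applies to the closed curves obtained by cutting $c^r$ along fewer than $p-1$ disjoint chords.

\subsection{Cancellation of the other splittings}

Let $V$ be the vector space over $\F_p$ with basis the non-trivial free homotopy classes of closed curves in $U$. Write $[c]$ for the class of $c$, with $[c]=0$ if $c$ is contractible. Turaev \cite{T} proved that, for a generic curve $c$, the expression
\begin{equation}\label{eq:cobracket}
\delta[c]=\sum_{s\neq s',\ c(s)=c(s')}\sgn(s,s')\,\big[c|_{[s,s']}\big]\otimes\big[c|_{[s',s]}\big],
\end{equation}
where the sum is over ordered pairs, depends only on the free homotopy class of $c$. It defines a linear map $\delta:V\to V\otimes V$. Cobrackets of powers were studied by Chas and Krongold \cite{CK}. We need only the following computation.

\begin{lemma}\label{lem:cobracket}
We have $\delta[c^r]=0$.
\end{lemma}

\begin{proof}
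The spiral points contribute
$$\sum_{j=1}^{p-1}\Big([j\alpha]\otimes[(p-j)\alpha]-[(p-j)\alpha]\otimes[j\alpha]\Big)=0.$$
For the ordered pair near $(u+i,u'+j)$, the sign and the two classes in \eqref{eq:cobracket} depend only on $u$, $u'$ and the residue of $j-i$. So the terms that come from grid points fall into groups of $p$ equal terms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cable}]
For a multiset $\mu$ of $p$ non-trivial free homotopy classes in $U$, let $\Theta(\mu)$ be the total weight of the splittings whose loops represent $\mu$. By Lemma \ref{lem:limits}, grouping the splittings by $\mu$ is the same as grouping them by their limits.

Suppose first that all loops of a splitting $S$ are in the same class. Their durations add up to $p$ and have the same limit, so each of them tends to $1$. An arc cut off by a chord of $S$ is the union of the parameter arcs of some of the loops, so its measure tends to an integer. This is false for the chord of a grid point. Hence $S=S_*$, and we have seen that $w(S_*)=1$.

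It remains to show that $\Theta(\mu)=0$ when $\mu$ contains a class $a$ with multiplicity $k$, where $0<k<p$. Apply $\delta$ to $[c^r]$ a total of $p-1$ times, always in the first tensor factor, and call the result $\Delta\in V^{\otimes p}$. By Lemma \ref{lem:cobracket}, $\Delta=0$.

We can also expand $\Delta$ by repeated use of \eqref{eq:cobracket}. When a generic curve is cut at a double point and the two corners are rounded, the double points of each piece are those whose chords lie on the corresponding side of the cut. Each application of $\delta$ separates one loop, which is never cut again. The terms of the expansion therefore correspond to the splittings $S$ together with an ordering $A_1,\dots,A_p$ of their loops in which every $A_i$ with $i\geq2$ is adjacent in $T(S)$ to an earlier loop. The term is
$$(-1)^n\,[A_1]\otimes\dots\otimes[A_p],$$
where $n$ is the number of edges of $T(S)$ that point from a later loop to an earlier one.

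Fix $S$ and a loop $A$ of $S$. Let $T^A$ be the tree $T(S)$ with all its edges redirected away from $A$. The orderings above with $A_1=A$ are exactly the increasing labelings of $T^A$. For each of them, $n$ is the number of edges on which $T(S)$ and $T^A$ differ. By Lemma \ref{lem:weights}(2), the sum of their signs is
$$(-1)^n e(T^A)=w(S)\quad\text{in }\F_p,$$
whichever loop $A$ we chose.

Now add up the coefficients in $\Delta$ of all basis tensors whose factors form the multiset $\mu$ and whose first factor is $a$. Each splitting that represents $\mu$ has $k$ loops in the class $a$, so the sum is $k\,\Theta(\mu)$. Since $\Delta=0$ and $k$ is invertible modulo $p$, we conclude that $\Theta(\mu)=0$.
\end{proof}

\section{Proof of Theorem \ref*{thm:division}}\label{sec:proof}

If $M$ has boundary, we push all curves into the interior by an isotopy along a collar. This commutes with iteration and changes lengths by an arbitrarily small amount. We may therefore assume that $M$ has no boundary.

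\subsection{Prime iterates}

Let $m=p$ be prime. Define $\X$ as in Section \ref{sec:following}, and let $\Comp$ be the path component of $(0,\alpha,\dots,\alpha)$. It is invariant under permutations, since they fix this point. A path in $\Comp$ that starts at this point is the same thing as a function $\tau$ and homotopies $\alpha^1,\dots,\alpha^p$ satisfying the length inequality of the theorem. If some point of $\Comp$ has a constant entry, we obtain alternative (1). Assume from now on that there is no such point.

Choose a generic curve $\alpha'$ close to $\alpha$. Since $\Comp$ is open, $(0,\alpha',\dots,\alpha')\in\Comp$. Apply Proposition \ref{prop:cable} to $\alpha'$. The limit of each splitting has total length $p\,\ell(\alpha')$, so it defines a point of $\X$ at time $0$. Fix $r>0$ so small that every splitting of $c^r$, placed at time $0$, is in the same path component of $\X$ as its limit. If $\gamma_1=p\beta$, make the same choices at time $1$, with a generic curve $\beta'$ so close to $\beta$ that $(1,\beta',\dots,\beta')$ and $(1,\beta,\dots,\beta)$ are in the same path component.

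The curve $c^r$ can be taken as close to $\gamma_0$ as we wish. So we can modify $\gamma$ slightly near its ends, smooth it, and perturb it as in Subsection \ref{sec:generic}. We obtain a generic homotopy $\{c_t\}$ with $c_0=c^r$ and $\ell(c_t)<\ell(\gamma_t)+\epsilon$ for all $t$. If $\gamma_1=p\beta$, we arrange that $c_1$ is the chosen perturbation of $p\beta'$.

Whether a splitting of $c_0$ lies in $\Comp$ depends only on its limit. Hence $N(0)=1$ by Proposition \ref{prop:cable}, and $N(1)=1$ by Proposition \ref{prop:conservation}. In particular, some splitting of $c_1$ lies in $\Comp$. Thus $\Comp$ contains a point with $t=1$, which gives alternative (2).

If $\gamma_1=p\beta$, then Proposition \ref{prop:cable}, applied to $\beta'$, shows that $N(1)=0$ unless $(1,\beta',\dots,\beta')\in\Comp$. So this point is in $\Comp$, and so is $(1,\beta,\dots,\beta)$. This proves the theorem for $m=p$.

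\subsection{General iterates}

By a \emph{partial division} we mean positive integers $m_1,\dots,m_k$ with sum $m$, homotopies $\sigma^1,\dots,\sigma^k$ with $\sigma^j_0=m_j\alpha$, and a continuous function $\tau:[0,1]\to[0,1]$ with $\tau(0)=0$, such that
\begin{equation}\label{eq:partial}
\sum_j\ell(\sigma^j_u)<\ell(\gamma_{\tau(u)})+\epsilon\qquad\text{for all }u,
\end{equation}
and either (1) some $\sigma^j_1$ is constant, or (2) $\tau(1)=1$. If $\gamma_1=m\beta$, we include in (2) the condition that $\sigma^j_1=m_j\beta$ for all $j$. The homotopy $\gamma$ itself is a partial division with $k=1$. We need one with $k=m$.

Suppose that $k<m$. After reordering, $m_1=pq$ with $p$ prime. Apply the prime case to $\sigma^1$, which starts at the $p$-th iterate of $q\alpha$, with an error smaller than the least difference between the two sides of \eqref{eq:partial}. If $\sigma^1_1$ is constant, it is the $p$-th iterate of itself, and we use the last assertion of the theorem for this constant curve. Otherwise, if $\gamma_1=m\beta$ and (2) holds, we use that assertion for $q\beta$. We obtain homotopies $\rho^1,\dots,\rho^p$ and a function $\tau'$.

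The homotopies
$$\rho^1_u,\ \dots,\ \rho^p_u,\ \sigma^2_{\tau'(u)},\ \dots,\ \sigma^k_{\tau'(u)}$$
satisfy \eqref{eq:partial} with the function $\tau\circ\tau'$. If some $\rho^i_1$ is constant, they satisfy (1). If not, then $\sigma^1_1$ is not constant and $\tau'(1)=1$, so whichever of (1) and (2) held before still holds. We have found a partial division with more homotopies. After finitely many steps we reach $k=m$, and Theorem \ref{thm:division} is proved. \qed

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm:contraction}]
Let $\gamma$ be the given contraction, and choose $\epsilon$ so that $\ell(\gamma_t)+\epsilon<L$ for all $t$. If $M$ is orientable, apply Theorem \ref{thm:division} with $\beta$ the constant curve $\gamma_1$. In both alternatives some $\alpha^i$ is a contraction of $\alpha$, and its curves have length less than $L$.

Suppose that $M$ is not orientable. Since $M$ is not a projective plane, $\pi_1(M)$ is torsion-free, and so $\alpha$ is contractible. It lifts to a closed curve $\tilde\alpha$ in the orientable double cover, and $\gamma$ lifts to a contraction of $m\tilde\alpha$. We apply the orientable case and project the result to $M$.
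\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:roots}]
Apply Theorem \ref{thm:division}, with small $\epsilon$, to the given homotopy and to its reverse. If (2) holds for either of them, we are done. Otherwise both $\alpha$ and $\beta$ can be contracted through curves of length less than $L$, and we join the two contractions by a path of constant curves.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:depth}]
We may assume that $l=\ell(\alpha)>0$. Let $\gamma$ be a homotopy from $m\alpha$ to a shorter curve through curves of length less than $ml+D$. Apply Theorem \ref{thm:division} with $\epsilon$ so small that $\ell(\gamma_t)+\epsilon<ml+D$ for all $t$, and $\ell(\gamma_1)+\epsilon<ml$. In both alternatives some $\alpha^i_1$ has length less than $l$.

Let $u_0$ be the infimum of the times $u$ at which some $\alpha^i_u$ has length less than $l$. For $u\leq u_0$ all $m$ curves have length at least $l$, so each of them has length less than $l+D$. By continuity, this upper bound persists on a slightly longer interval. That interval contains a time at which one of the curves has length less than $l$. Hence $D(\alpha)\leq D$.
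\end{proof}

\section{Homotopies on a Riemannian 3-sphere that cannot be divided}

We now prove Theorem \ref{thm:three}. The curve $\alpha$ will be a one-sided curve on an open surface $\Sigma\subset\R^3$. A curve that is homotopic to $\alpha$ in a tubular neighborhood of $\Sigma$ has to meet $\Sigma$, and its projection to $\Sigma$ has to meet $\alpha$. Stretching the metric in the normal direction therefore traps $\alpha$. The curve $2\alpha$ can be pushed off $\Sigma$, but the result is linked with $\Sigma$. We will move it past a long row of twisted bands, each time crossing $\Sigma$ along a short closed curve, and contract it far from $\alpha$.

\subsection{The surface and the contraction}

Fix $K>0$ and an integer $n>K+3$. Use coordinates $(x,y,z)$ on $\R^3\subset S^3$. Let $P$ be the closed subset of the plane $z=0$ that consists of the two half-planes $|y|\geq1$ and the segments $I_i=\{x=i,\ |y|\leq1\}$, for $i=0,\dots,n$. The open rectangles
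$$Q_i=(i,i+1)\times(-1,1)\times\{0\},\qquad i=0,\dots,n,$$
are disjoint from $P$.

Let $\theta:\R\to[0,\pi]$ be smooth and non-decreasing, equal to $0$ for $y\leq-\frac12$, equal to $\pi$ for $y\geq\frac12$, and equal to $\frac\pi2$ only at $y=0$. For a width $b\in(0,\frac14)$ to be chosen below, let $\Sigma$ be the union of the open half-planes $\{|y|>1,\ z=0\}$, the flat band $\{|x|<b,\ |y|\leq1,\ z=0\}$, and the half-twisted bands
$$\big\{(i+q\cos\theta(y),\ y,\ q\sin\theta(y))\ :\ |q|<b,\ |y|\leq1\big\},\qquad i=1,\dots,n.$$
This is a smooth embedded surface without boundary.

Let $a_0$ be a smooth convex closed curve in the strip $\{0\leq x\leq1,\ z=0\}$ that contains $I_0$ and $I_1$. We choose it independently of $K$, and we let $L_0$ be twice its Euclidean length. For $1\leq i\leq n-1$ let $a_i$ be its translate by $(i,0,0)$. All these curves lie in $\Sigma$. We put $\alpha=a_0$. This curve passes through exactly one half-twist, so it is one-sided in $\Sigma$, and the normal bundle of $\Sigma$ is non-trivial along it.

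For $i\geq1$, the vector $\nu=(-\sin\theta(y),0,\cos\theta(y))$ is a unit normal of $\Sigma$ along $a_i$. Put $a_i^r=a_i+r\nu$ for $|r|\leq\frac14$. Define $a_0^r$ in the same way from the doubled curve $2\alpha$ and a continuous unit normal along it, so that $a_0^0=2\alpha$. These curves do not depend on $b$.

Let $r\neq0$. Then $a_i^r$ is disjoint from $\Sigma$, as one sees by intersecting with the planes on which $y$ is constant. It meets the plane $z=0$ in exactly two points, and it consists of one arc above this plane and one arc below it. The two points have $y=0$. Their $x$-coordinates are $i-r$ and $i+1-r$ if $i\geq1$, and $1\pm r$ if $i=0$.

It follows that, for $0\leq i\leq n-2$, both $a_i^{-1/4}$ and $a_{i+1}^{1/4}$ cross the plane once in $Q_i$ and once in $Q_{i+1}$. Successively reparametrize each family $a_{i+1}^r$, reversing it if necessary, so that these two curves pass through $Q_i$, the upper half-space, $Q_{i+1}$ and the lower half-space at the same parameter values. These four sets are convex, so the linear homotopy from $a_i^{-1/4}$ to $a_{i+1}^{1/4}$ avoids $P$. We choose $b$ so small that all these linear homotopies avoid $\Sigma$.

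The contraction of $2\alpha$ is now the concatenation
$$2\alpha=a_0^0\ \longrightarrow\ a_0^{-1/4}\ \rightsquigarrow\ a_1^{1/4}\ \longrightarrow\ a_1^{-1/4}\ \rightsquigarrow\ \cdots\ \longrightarrow\ a_{n-1}^{-1/4}\ \rightsquigarrow\ \text{point}.$$
Each straight arrow is one of the families $a_i^r$, and each wavy arrow is a linear homotopy. The last one takes place in the half-space $x\geq n-2$.

\subsection{The metric}

Choose a complete metric $g_\Sigma$ on $\Sigma$ that is at least the induced Euclidean metric and agrees with it along the curves $a_i$. Let $B$ be the closed $K$-neighborhood of $\alpha$ in $(\Sigma,g_\Sigma)$. It is compact, and on it $x\leq K+1<n-2$.

Let $\Sigma'$ be a relatively compact open subset of $\Sigma$ that contains $B$ and all the $a_i$. Choose $\rho_0\in(0,\frac14)$ so that the Euclidean normal vectors of length less than $\rho_0$ over $\Sigma'$ form an embedded tubular neighborhood $\Omega$. Denote its projection by $\Pi:\Omega\to\Sigma'$ and its normal coordinate by $r$. This coordinate is defined only up to sign, but $|r|$ and $dr^2$ are well defined.

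Let $Y$ be the union of the images of all curves in our contraction, except for the curves $a_i^r$ with $|r|<\rho_0/2$. This set is compact. It meets $\Sigma$ only where $x\geq n-2$, so it is disjoint from $B$. Choose $\rho\in(0,\rho_0)$ so that $Y$ is also disjoint from the compact set
$$W=\{\xi\in\Omega\ :\ \Pi(\xi)\in B,\ |r(\xi)|\leq\rho\}.$$
Let $g_1$ be a Riemannian metric on $S^3$ that equals
$$\Pi^*g_\Sigma+(K/\rho)^2\,dr^2$$
on $W$ and along the curves $a_i^r$ with $|r|\leq\rho_0/2$. These curves have $g_1$-length at most $L_0$. Finally, put $g=\varphi^2g_1$, where $\varphi:S^3\to(0,1]$ is smooth, equals $1$ on $W$, and is so small on $Y$ that all the remaining curves of the contraction have $g$-length at most $L_0$.

Thus $2\alpha$ can be contracted in $(S^3,g)$ through curves of length at most $L_0$.

\begin{lemma}\label{lem:trapped}
A homotopy $\{\alpha_t\}$ in $(S^3,g)$ that starts at $\alpha$ and consists of curves of length at most $K$ contains no constant curve.
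\end{lemma}

\begin{proof}
Suppose that the homotopy stays in $W$ up to time $t$. Then $\Pi\circ\alpha_t$ is homotopic to $\alpha$ in $\Sigma$. A one-sided curve has self-intersection number $1$ modulo $2$, so $\Pi\circ\alpha_t$ meets $\alpha$. Its $g_\Sigma$-length is at most $K$, and so it lies within distance $K/2$ of $\alpha$.

The normal bundle of $\Sigma$ is non-trivial along $\Pi\circ\alpha_t$. Hence $\alpha_t$ is not constant, and it contains a point with $r=0$. Since its length is at most $K$, we have $|r|\leq\rho/2$ along $\alpha_t$.

We have shown that, for as long as the homotopy stays in $W$, it stays in a fixed compact subset of the interior of $W$ and its curves are not constant. By continuity it never leaves $W$.
\end{proof}

The constant $L_0$ does not depend on $K$. Dividing all lengths by $2L_0$, we obtain a metric in which $2\alpha$ contracts through curves of length less than $1$, while every contraction of $\alpha$ contains a curve of length greater than $K/(2L_0)$. Since $K$ is arbitrary, Theorem \ref{thm:three} follows. \qed

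\begin{thebibliography}{AMP}

\bibitem[AMP]{AMP} A. Abbondandolo, L. Macarini and G. P. Paternain, \emph{On the existence of three closed magnetic geodesics for subcritical energies}, Comment. Math. Helv. \textbf{90} (2015); arXiv:1305.1871.

\bibitem[A]{A} V. I. Arnold, \emph{The cohomology ring of the colored braid group}, Mat. Zametki \textbf{5} (1969), 227--231.

\bibitem[CL1]{CL1} G. R. Chambers and Y. Liokumovich, \emph{Converting homotopies to isotopies and dividing homotopies in half in an effective way}, Geom. Funct. Anal. \textbf{24} (2014); arXiv:1311.0779.

\bibitem[CL2]{CL2} G. R. Chambers and Y. Liokumovich, \emph{Optimal sweepouts of a Riemannian 2-sphere}, J. Eur. Math. Soc. \textbf{21} (2019); arXiv:1411.6349.

\bibitem[CL3]{CL3} G. R. Chambers and Y. Liokumovich, \emph{Splitting a contraction of a simple curve traversed $m$ times}, J. Topol. Anal. \textbf{9} (2017); arXiv:1510.03445.

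\bibitem[CK]{CK} M. Chas and F. Krongold, \emph{Algebraic characterization of simple closed curves via Turaev's cobracket}, J. Topol. \textbf{9} (2016); arXiv:1009.2620.

\bibitem[H]{H} G. A. Hedlund, \emph{Geodesics on a two-dimensional Riemannian manifold with periodic coefficients}, Ann. of Math. \textbf{33} (1932), 719--739.

\bibitem[Jac]{Jac} N. Jacobson, \emph{Lie Algebras}, Interscience, New York, 1962.

\bibitem[Jae]{Jae} F. Jaeger, \emph{Composition products and models for the homfly polynomial}, Enseign. Math. \textbf{35} (1989), 323--361.

\bibitem[M]{M} M. Morse, \emph{A fundamental class of geodesics on any closed surface of genus greater than one}, Trans. Amer. Math. Soc. \textbf{26} (1924), 25--60.

\bibitem[T]{T} V. G. Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{24} (1991), 635--704.

\end{thebibliography}

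\end{document}
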